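\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[Constrained directed graphs by counting]{A short proof of the phase structure
of constrained directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Aristoff and Zhu on large directed
graphs with a prescribed density of edges, of outward $p$-stars, or of both.
Counting out-degree sequences turns each of the three models into a linear
problem for a probability measure on $[0,1]$, and one pointwise inequality
solves all three. We recover the limiting entropy and free energies, their
regularity and singularities, and the uniform or bipodal form of the
optimizers. The proof is self-contained. In particular, it includes the facts
it needs about the phase transition curve.
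\end{abstract}

\maketitle

\section{Introduction}

In this article we revisit three models of dense directed graphs in which the
edge density, the outward $p$-star density, or both, are held fixed. Such
models grew out of the study of {\em exponential random graph models} (ERGMs),
where each subgraph density is weighted by a parameter; see Chatterjee and
Diaconis~\cite{CD} and Radin and Yin~\cite{RY}. For undirected graphs, models
with fixed densities were studied by Radin and Sadun~\cite{RS} and Kenyon et
al.~\cite{KRRS}, and models with one fixed and one weighted density by Kenyon
and Yin~\cite{KY} and Zhu~\cite{Zhu}.

The directed models were solved by Aristoff and Zhu~\cite[Theorems 3 and
4]{AZ}. With both densities fixed, the entropy is analytic in the interior of
its domain and the optimizers there are {\em bipodal}: the normalized
out-degrees take two values. With one density fixed, the optimizers are bipodal
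in a U-shaped region and {\em uniform} elsewhere, and the free energy is
singular on the boundary of that region.

The only earlier proof we know of is the one in~\cite{AZ}. It obtains
variational formulas from Mogulskii's theorem, the contraction principle and
Varadhan's lemma. It finds optimizers by compactness in a cut metric, and
identifies them with Lagrange multipliers, first in a Banach space and then in
finite dimensions. It also relies on the analysis of the ERGM phase transition
curve in~\cite{AZcurve,RY}.

We prove both theorems in full without these tools. The point is to take the
{\em distribution} of the out-degrees as the unknown. The entropy and both
densities are linear in it. The variational formulas then follow by counting,
and optimality is checked by observing that the integral of a function is at
most its maximum. The same inequality gives the gradient of the entropy with no
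computation, and the behavior at the boundary follows from the compactness of a
rectangle. The two free energies are handled by a single argument. Beyond
elementary calculus and convexity, we use only the weak compactness of the
probability measures on $[0,1]$ and the analytic implicit function theorem.

The ingredients have precedents. Independence of the out-degrees was used for
the directed ERGM by Aristoff and Zhu~\cite{AZcurve}, and our binomial estimate
is the basic one in the method of types~\cite[Section 2.1]{DZ}. Bounding an
integral under moment constraints by a supporting plane is classical; see
Kemperman~\cite{Kemperman}. Supporting lines locate uniform phases of
undirected graphs in Chatterjee and Varadhan~\cite{CV} and Lubetzky and
Zhao~\cite{LZ}, and Zhu~\cite{Zhu} noted that an ERGM optimizer remains optimal
when the edge density is fixed at its own value. Our construction of the
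transition curve condenses arguments from~\cite{AZ,AZcurve,RY}. The family of
chords in Section~\ref{PROOFS} comes from~\cite{AZ}, as does the sign argument
for its Jacobian. There the chords give uniqueness after the optimizers have
been found by other means. Here they produce the optimizers.

Section~\ref{MODELS} defines the models and Section~\ref{RESULTS} states the
theorems. Section~\ref{LDP} gives the reduction to a linear problem. The proofs
are collected in Section~\ref{PROOFS}.

\section{Description of the models}\label{MODELS}

Fix an integer $p\ge 2$. We identify a directed graph on $n$ nodes, with loops
allowed, with its adjacency matrix $X\in\{0,1\}^{n\times n}$. In terms of the
out-degrees $d_i=\sum_j X_{ij}$, the homomorphism densities of edges and of
outward $p$-stars are
\begin{equation*}
e(X)=\frac1n\sum_{i=1}^n\frac{d_i}{n},\qquad
s(X)=\frac1n\sum_{i=1}^n\left(\frac{d_i}{n}\right)^p .
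\end{equation*}
Write ${\mathbb P}_n$ and ${\mathbb E}_n$ for probability and expectation when
$X$ is chosen uniformly. Let $e,s\in[0,1]$ and $\beta_1,\beta_2\in{\mathbb R}$.
The {\em limiting entropy density} is
\begin{equation}\label{micro}
\psi(e,s)=\lim_{\delta\to0^+}\lim_{n\to\infty}\frac1{n^2}
\log{\mathbb P}_n\bigl(|e(X)-e|<\delta,\ |s(X)-s|<\delta\bigr),
\end{equation}
and the {\em limiting free energy densities} are
\begin{align}\begin{split}\label{canon}
\psi(e,\beta_2)&=\lim_{\delta\to0^+}\lim_{n\to\infty}\frac1{n^2}
\log{\mathbb E}_n\left[\exp(n^2\beta_2s(X))\,1_{\{|e(X)-e|<\delta\}}\right],\\
\psi(\beta_1,s)&=\lim_{\delta\to0^+}\lim_{n\to\infty}\frac1{n^2}
\log{\mathbb E}_n\left[\exp(n^2\beta_1e(X))\,1_{\{|s(X)-s|<\delta\}}\right].
\end{split}\end{align}
As in~\cite{AZ}, the names of the arguments tell the three functions apart. The
existence of all these limits is part of Theorem~\ref{var} below.

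\section{Results}\label{RESULTS}

The results are expressed through two continuous functions on $[0,1]$,
\begin{align*}
I(x)&=x\log x+(1-x)\log(1-x)+\log2,\\
\ell(x)&=\beta_1x+\beta_2x^p-I(x)+\log 2,
\end{align*}
where $0\log0=0$, and the constants
\begin{equation*}
e^c=\frac{p-1}{p},\qquad s^c=(e^c)^p,\qquad
\beta_1^c=\log(p-1)-\frac{p}{p-1},\qquad
\beta_2^c=\frac{p^{p-1}}{(p-1)^p}.
\end{equation*}
A {\em maximizer} of $\ell$ always means a global maximizer on $[0,1]$. The
first theorem defines the {\em phase transition curve} $\beta_2=q(\beta_1)$,
which ends at the {\em critical point} $(\beta_1^c,\beta_2^c)$. It is known,
but we will prove it too.

\begin{theorem}[Radin and Yin~\cite{RY}; Aristoff and
Zhu~\cite{AZ,AZcurve}]\label{curve}
There is a decreasing bijection $q:(-\infty,\beta_1^c)\to(\beta_2^c,\infty)$
such that $\ell$ has more than one maximizer if and only if $\beta_1<\beta_1^c$
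and $\beta_2=q(\beta_1)$. In that case it has exactly two,
$0<x_1<e^c<x_2<1$, and $\ell''<0$ at both. Along the curve, $\beta_1,x_1,x_2$
are analytic functions of $\beta_2$, their derivatives satisfy
$\dot\beta_1<0$ and $\dot x_1<0<\dot x_2$, and
\begin{equation}\label{ends}
(\beta_1,x_1,x_2)\to
\begin{cases}
(\beta_1^c,e^c,e^c),&\beta_2\downarrow\beta_2^c,\\
(-\infty,0,1),&\beta_2\to\infty.
\end{cases}
\end{equation}
At the critical point the maximizer is $e^c$, and
$\ell'(e^c)=\ell''(e^c)=\ell'''(e^c)=0>\ell^{(4)}(e^c)$.
\end{theorem}

The first main theorem describes the entropy. Put
\begin{equation*}
D=\{(e,s):0<e<1,\ e^p<s<e\},\qquad D^{up}=\{(e,e):0\le e\le1\}.
\end{equation*}

\begin{theorem}[Aristoff and Zhu~\cite{AZ}]\label{entropy}
For each $(e,s)\in D$ there is exactly one point $(\beta_1,\beta_2)$ of the
phase transition curve whose maximizers $x_1<x_2$ satisfy
\begin{equation}\label{line}
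\frac{x_2-e}{x_2-x_1}x_1^p+\frac{e-x_1}{x_2-x_1}x_2^p=s.
\end{equation}
With these $x_1$ and $x_2$,
\begin{equation}\label{formula}
\psi(e,s)=\begin{cases}
-\frac{x_2-e}{x_2-x_1}I(x_1)-\frac{e-x_1}{x_2-x_1}I(x_2),&(e,s)\in D,\\
-I(e),&(e,s)\in\partial D\setminus D^{up},\\
-\log2,&(e,s)\in D^{up},\\
-\infty,&(e,s)\notin\bar D.
\end{cases}
\end{equation}
This function is continuous on $\bar D$ and analytic in $D$, where
$\nabla\psi=-(\beta_1,\beta_2)$. Its first partial derivatives, taken one-sided
at the boundary, are continuous on $\bar D\setminus D^{up}$. On approach to any
point of $D^{up}$ we have $\partial\psi/\partial e\to+\infty$ and
$\partial\psi/\partial s\to-\infty$. If $p=2$, then on $\bar D$
\begin{equation}\label{p2}
\psi(e,s)=-I\left(\tfrac12+\sqrt{s-e+\tfrac14}\,\right).
\end{equation}
\end{theorem}

The second main theorem describes the free energies.

\begin{theorem}[Aristoff and Zhu~\cite{AZ}]\label{free}
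(i) For $\beta_2>\beta_2^c$ let $x_1<x_2$ be the maximizers of $\ell$ at
$(q^{-1}(\beta_2),\beta_2)$. The region
\begin{equation*}
U_e=\{(e,\beta_2):\beta_2>\beta_2^c,\ x_1<e<x_2\}
\end{equation*}
is U-shaped, and $(e^c,\beta_2^c)$ is the lowest point of its closure. With
$f(x)=\beta_2x^p-I(x)$,
\begin{equation*}
\psi(e,\beta_2)=\begin{cases}
f(e),&(e,\beta_2)\notin U_e,\\
\frac{x_2-e}{x_2-x_1}f(x_1)+\frac{e-x_1}{x_2-x_1}f(x_2),&(e,\beta_2)\in U_e.
\end{cases}
\end{equation*}
For $0<e<1$ this function is analytic off $\partial U_e$. The derivative
$\partial^2\psi/\partial e^2$ jumps across $\partial U_e$ at every point other
than $(e^c,\beta_2^c)$, and at that point $\partial^4\psi/\partial e^4$ is
discontinuous.

(ii) For $\beta_1<\beta_1^c$ let $x_1<x_2$ be the maximizers of $\ell$ at
$(\beta_1,q(\beta_1))$. The region
\begin{equation*}
U_s=\{(\beta_1,s):\beta_1<\beta_1^c,\ x_1^p<s<x_2^p\}
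\end{equation*}
is U-shaped, and $(\beta_1^c,s^c)$ is the rightmost point of its closure. With
$f(x)=\beta_1x-I(x)$,
\begin{equation*}
\psi(\beta_1,s)=\begin{cases}
f(s^{1/p}),&(\beta_1,s)\notin U_s,\\
\frac{x_2^p-s}{x_2^p-x_1^p}f(x_1)+\frac{s-x_1^p}{x_2^p-x_1^p}f(x_2),
&(\beta_1,s)\in U_s.
\end{cases}
\end{equation*}
For $0<s<1$ this function is analytic off $\partial U_s$. The derivative
$\partial^2\psi/\partial s^2$ jumps across $\partial U_s$ at every point other
than $(\beta_1^c,s^c)$, and at that point $\partial^4\psi/\partial s^4$ is
discontinuous.
\end{theorem}

The restriction of analyticity to densities in $(0,1)$ is implicit
in~\cite{AZ}. It is necessary, since $I'$ is unbounded near $0$ and $1$.

\section{Large Deviations}\label{LDP}

Let $\mathcal M$ be the space of Borel probability measures on $[0,1]$. It is
compact and metrizable in the weak topology, and the functionals
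\begin{equation*}
e(\mu)=\int x\,d\mu,\qquad s(\mu)=\int x^p\,d\mu,\qquad J(\mu)=\int I\,d\mu
\end{equation*}
are linear and continuous. The out-degree distribution
$\mu_X=\frac1n\sum_i\delta_{d_i/n}$ of a graph satisfies $e(\mu_X)=e(X)$ and
$s(\mu_X)=s(X)$. A supremum or maximum over the empty set is $-\infty$.

\begin{theorem}\label{count}
If $F:\mathcal M\to{\mathbb R}$ is continuous and $A\subset\mathcal M$ is open,
then
\begin{equation*}
\lim_{n\to\infty}\frac1{n^2}\log{\mathbb E}_n
\left[\exp(n^2F(\mu_X))\,1_{\{\mu_X\in A\}}\right]=\sup_A\,(F-J).
\end{equation*}
\end{theorem}

\begin{theorem}\label{var}
The limits in~\eqref{micro} and~\eqref{canon} exist, and
\begin{align*}
\psi(e,s)&=\max\{-J(\mu):e(\mu)=e,\ s(\mu)=s\},\\
\psi(e,\beta_2)&=\max\{\beta_2s(\mu)-J(\mu):e(\mu)=e\},\\
\psi(\beta_1,s)&=\max\{\beta_1e(\mu)-J(\mu):s(\mu)=s\}.
\end{align*}
\end{theorem}

We call a measure attaining one of these maxima an {\em optimizer}. All three
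problems are solved by the inequality
\begin{equation}\label{key}
\beta_1e(\mu)+\beta_2s(\mu)-J(\mu)=\int\ell\,d\mu-\log2\le\max\ell-\log2,
\end{equation}
in which equality holds exactly when $\mu$ is carried by the maximizers of
$\ell$. In each problem, the objective differs from the left side
of~\eqref{key} by a constant on the constraint set. Hence:
\begin{itemize}
\item[$(*)$] {\em A measure that meets the constraints and is carried by the
maximizers of $\ell$ is the unique optimizer.}
\end{itemize}
Here any parameter $\beta_i$ that the problem does not prescribe may be chosen
freely. Uniqueness holds because another optimizer would also give equality
in~\eqref{key}. It would thus be carried by the same one or two points, and
either constraint determines the weights.

Writing $\mu$ as the law of a function $g:[0,1]\to[0,1]$ turns
Theorem~\ref{var} into the variational formulas of~\cite{AZ}. Counting also
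avoids a difficulty in their derivation. In the arXiv version of~\cite{AZ}, the
contraction principle is applied to $G\mapsto\int_0^1(G')^p$, which is not
continuous in the supremum norm. Indeed, if $G_n(0)=0$ and $G_n'$ alternates
between $0$ and $1$ on intervals of length $1/(2n)$, then $G_n(x)\to x/2$
uniformly, while $\int_0^1(G_n')^p=1/2\ne2^{-p}$.

\section{Proofs}\label{PROOFS}

We prove the results of Section~\ref{LDP} first, then the two main theorems,
and finally Theorem~\ref{curve}, whose proof uses nothing else in this article.
We need the analytic implicit function theorem~\cite{KP}: if a square system of
real analytic equations has a solution at which the Jacobian in the unknowns is
invertible, then nearby the solution is unique and analytic in the parameters.
In particular, an analytic map with invertible Jacobian has analytic local
inverses.

\begin{proof}[Proof of Theorem~\ref{count}]
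A binomial variable with parameters $n$ and $d/n$ takes the value $d$ with
probability $2^{-n}\binom nd\exp(nI(d/n))$. Since $d$ is its most likely value,
this number lies between $1/(n+1)$ and $1$. The rows of $X$ are independent, so
a given out-degree sequence $(d_1,\dots,d_n)$, with distribution $\mu$, has
probability
\begin{equation*}
\prod_{i=1}^n2^{-n}\binom n{d_i}=\theta\exp(-n^2J(\mu)),
\qquad (n+1)^{-n}\le\theta\le1 .
\end{equation*}
There are only $(n+1)^n$ sequences. Let $\mathcal M_n$ be the set of their
distributions. Comparing the expectation with its largest term, we see that the
expression under the limit is within $n^{-1}\log(n+1)$ of
$\max_{A\cap\mathcal M_n}(F-J)$.

Every $\mu\in\mathcal M$ is a limit of measures $\mu_n\in\mathcal M_n$: take
$d_i=\lfloor nQ(i/n)\rfloor$, where $Q$ is the quantile function of $\mu$. As
$A$ is open and $F-J$ is continuous, the maxima converge to $\sup_A(F-J)$.
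\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
Take $F=0$, $\beta_2s(\cdot)$ or $\beta_1e(\cdot)$, and let $A_\delta$ be the
open set of measures that meet the constraints with error less than $\delta$.
By Theorem~\ref{count} the inner limit is $\sup_{A_\delta}(F-J)$. This is
monotone in $\delta$ and at least the asserted maximum. If some $A_\delta$ is
empty, both sides are $-\infty$. Otherwise choose $\mu_\delta\in A_\delta$
within $\delta$ of the supremum. Any limit point of $\mu_\delta$ as
$\delta\to0$ meets the constraints exactly, which gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Every $\mu$ satisfies $e(\mu)^p\le s(\mu)\le e(\mu)$, so $\psi=-\infty$ off
$\bar D$.

{\em Filling $\bar D$ with chords.} Use~\eqref{ends} to extend
$\beta_1,x_1,x_2$ continuously to $\beta_2\in[\beta_2^c,\infty]$. On the
compact rectangle $R=[0,1]\times[\beta_2^c,\infty]$ define
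\begin{equation*}
\Phi(\lambda,\beta_2)=\lambda(x_1,x_1^p)+(1-\lambda)(x_2,x_2^p)\in\bar D.
\end{equation*}
For fixed $\beta_2$ this traces a chord of the graph of $x^p$. The chord is the
point $(e^c,s^c)$ when $\beta_2=\beta_2^c$, and it is $D^{up}$ when
$\beta_2=\infty$.

Each point $(e,s)\in\bar D$ lies on exactly one chord. This is clear if
$e\in\{0,1\}$. If $0<e<1$, there is a unique value $b$ of $\beta_2$ at which
$e\in\{x_1,x_2\}$, and the chords passing over $e$ are those with
$\beta_2\ge b$. Their height over $e$ runs continuously from $e^p$ at
$\beta_2=b$ to $e$ at $\beta_2=\infty$. It increases strictly, because $x^p$ is
strictly convex and both endpoints move outward. This proves the claim, and we
may regard $\beta_1$ and $\beta_2$ as functions on $\bar D$.

It follows that $\Phi$ maps $(0,1)\times(\beta_2^c,\infty)$ bijectively onto
$D$. Equation~\eqref{line} says that $(e,s)$ is on the line extending a chord.
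Since $s>e^p$ in $D$, the point is then on the chord itself. So~\eqref{line}
holds at exactly one point of the curve.

{\em The formula.} The measure $\lambda\delta_{x_1}+(1-\lambda)\delta_{x_2}$
meets the constraints at $\Phi(\lambda,\beta_2)$. For $\beta_2<\infty$ it is
the unique optimizer by~$(*)$. For $\beta_2=\infty$ it is the only candidate,
since $e(\mu)=s(\mu)$ forces $\mu$ to be carried by $\{0,1\}$. Thus, on all of
$R$,
\begin{equation}\label{param}
\psi(\Phi(\lambda,\beta_2))=-\lambda I(x_1)-(1-\lambda)I(x_2).
\end{equation}
The points of $\partial D\setminus D^{up}$ are endpoints of chords,
so~\eqref{param} contains all the finite cases of~\eqref{formula}.

{\em Analyticity.} The slope $m$ of a nondegenerate chord satisfies
\begin{equation}\label{slope}
px_1^{p-1}<m=\frac{x_2^p-x_1^p}{x_2-x_1}<px_2^{p-1}.
\end{equation}
On $(0,1)\times(\beta_2^c,\infty)$ the Jacobian determinant of $\Phi$ is
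\begin{equation*}
(x_1-x_2)\left[\lambda\dot x_1(px_1^{p-1}-m)
+(1-\lambda)\dot x_2(px_2^{p-1}-m)\right],
\end{equation*}
and both terms in the bracket are positive. So $\Phi^{-1}$ is analytic in $D$,
and by~\eqref{param} so is $\psi$.

{\em The gradient and the boundary.} Fix a point of $D$ and its parameters
$(\beta_1,\beta_2)$. By~\eqref{key}, the function
$(e,s)\mapsto\psi(e,s)+\beta_1e+\beta_2s$ is largest at that point. Hence
$\nabla\psi=-(\beta_1,\beta_2)$ there.

The map $\Phi:R\to\bar D$ is a continuous surjection of compact Hausdorff
spaces, so a function on $\bar D$ is continuous whenever its composition with
$\Phi$ is. Therefore $\psi$, $\beta_1$ and $\beta_2$ are continuous on
$\bar D$, the last two with values in the extended real line. The pair
$(\beta_1,\beta_2)$ is finite off $D^{up}$ and equals $(-\infty,\infty)$ on
$D^{up}$. This gives the stated limits of $\nabla\psi$. On
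$\partial D\setminus D^{up}$ these limits are the one-sided partial
derivatives, by the mean value theorem.

{\em The case $p=2$.} Up to an additive constant, the reflection $x\mapsto1-x$
changes $\ell$ by replacing $\beta_1$ with $-\beta_1-2\beta_2$. Only one
$\beta_1$ gives two maximizers, so on the curve $\beta_1=-\beta_2$ and
$x_1=1-x_2$. Then $I(x_1)=I(x_2)$, and~\eqref{param} reads $\psi=-I(x_2)$. The
chord has equation $s=e-x_2(1-x_2)$, that is,
$(x_2-\frac12)^2=s-e+\frac14$. This proves~\eqref{p2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
We treat the two parts together by setting
\begin{equation*}
(k,t,\gamma,U)=(1,e,\beta_1,U_e)\ \text{ in (i)},\qquad
(k,t,\gamma,U)=(p,s,\beta_2,U_s)\ \text{ in (ii)}.
\end{equation*}
Thus $\gamma$ is the parameter that we are free to choose. We suppress the
other parameter and write $\psi(t)$. By Theorem~\ref{var}, for every $\gamma$,
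\begin{equation}\label{tilt}
\psi(t)+\gamma t+\log2=\max\left\{\int\ell\,d\mu:\int x^k\,d\mu=t\right\}.
\end{equation}
By Theorem~\ref{curve}, $x_1$ and $x_2$ are analytic and strictly monotone in
either parameter along the curve. So $U$ is open and has the stated shape: its
boundary consists of two arms $t=x_1^k$ and $t=x_2^k$, which move apart from a
common tip at the critical parameter.

{\em Inside $U$.} Choose $\gamma$ so that $(\beta_1,\beta_2)$ is on the curve.
Since $x_1^k<t<x_2^k$, there is a measure on $\{x_1,x_2\}$ that meets the
constraint. It is the unique optimizer by~$(*)$, and this gives the stated
formula.

{\em Outside $U$.} We claim that the only optimizer is the point mass at
$t^{1/k}$. For $t\in\{0,1\}$ the constraint forces this, so let $0<t<1$. Mixing
measures in~\eqref{tilt} shows that $\psi$ is concave. It therefore has a
supporting line at $t$; let $-\gamma$ be its slope. With this $\gamma$, the
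left side of~\eqref{tilt} is largest at $t$. So any optimizer $\mu$ at $t$
maximizes $\int\ell\,d\mu$ over all of $\mathcal M$, and is carried by the
maximizers of $\ell$. If it charged two points, then $(\beta_1,\beta_2)$ would
be on the curve with $x_1^k<t<x_2^k$, and we would be in $U$. This proves the
claim and the formula.

{\em Singularities.} Both formulas are analytic for $0<t<1$, so $\psi$ is
analytic off $\partial U$. Fix a point of $\partial U$ and choose $\gamma$ so
that $(\beta_1,\beta_2)$ is on the curve or, at the tip, is the critical point.
By Theorem~\ref{curve}, the first nonzero derivative of $\ell$ at $x=t^{1/k}$
is negative, and it has order $j=2$ on the arms and $j=4$ at the tip. The
formula outside $U$ can be written $\ell(t^{1/k})-\gamma t-\log2$. By the chain
rule, the limit of $\partial^j\psi/\partial t^j$ at our point from outside
$\bar U$ is therefore
\begin{equation*}
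\ell^{(j)}(x)\,(kx^{k-1})^{-j}<0.
\end{equation*}
Inside $U$ the function $\psi$ is affine in $t$, so the limit from inside is
$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
{\em The shape of $\ell$.} With $w(x)=p(p-1)x^{p-1}(1-x)$,
\begin{equation*}
\ell'(x)=\beta_1+p\beta_2x^{p-1}-\log\frac{x}{1-x},\qquad
\ell''(x)=\frac{\beta_2w(x)-1}{x(1-x)}.
\end{equation*}
As $\ell'(0^+)=\infty$ and $\ell'(1^-)=-\infty$, every maximizer is a zero of
$\ell'$ in $(0,1)$. Since $w'(x)=p^2(p-1)x^{p-2}(e^c-x)$, the function $w$
rises strictly from $0$ to $w(e^c)=1/\beta_2^c$ and then falls strictly to $0$,
and $w''(e^c)<0$. So for $\beta_2\le\beta_2^c$ the function $\ell$ is strictly
concave and has one maximizer. When $\beta_2=\beta_2^c$ we also get
$\ell''(e^c)=\ell'''(e^c)=0>\ell^{(4)}(e^c)$, and substitution gives
$\ell'(e^c)=\beta_1-\beta_1^c$. This proves the last assertion of the theorem.

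{\em Two maximizers.} Fix $\beta_2>\beta_2^c$, and let $u_1<e^c<u_2$ be the
roots of $\beta_2w=1$ in $(0,1)$. Then $\ell''>0$ on $(u_1,u_2)$, and
$\ell''<0$ on $(0,u_1)$ and $(u_2,1)$. A zero of $\ell'$ in $[u_1,u_2]$ is a
strict minimum on that interval. So the maximizers lie in $(0,u_1)$ and
$(u_2,1)$, with at most one in each. There are two exactly when
\begin{equation*}
\Delta=\max_{[u_2,1]}\ell-\max_{[0,u_1]}\ell
\end{equation*}
vanishes. Raising $\beta_1$ by $h>0$ raises $\Delta$ by an amount between
$h(u_2-u_1)$ and $h$. Hence $\Delta=0$ for exactly one $\beta_1$.

{\em Dependence on $\beta_2$.} By concavity on the two outer intervals, the
resulting triple $(x_1,x_2,\beta_1)$ is the only solution of
\begin{equation}\label{system}
\ell'(x_1)=0,\qquad \ell'(x_2)=0,\qquad \ell(x_2)-\ell(x_1)=0
\end{equation}
with $x_1<u_1$ and $x_2>u_2$. These are open conditions, as $u_1$ and $u_2$ are
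continuous in $\beta_2$. At the solution, the Jacobian of~\eqref{system} in
$(x_1,x_2,\beta_1)$ is triangular, with nonzero diagonal entries $\ell''(x_1)$,
$\ell''(x_2)$ and $x_2-x_1$. So the triple is analytic in $\beta_2$.
Differentiating~\eqref{system} gives
\begin{equation*}
\dot\beta_1=-m,\qquad \ell''(x_i)\,\dot x_i=m-px_i^{p-1},
\end{equation*}
where $m=(x_2^p-x_1^p)/(x_2-x_1)$. The convexity inequalities~\eqref{slope} now
give $\dot x_1<0<\dot x_2$.

{\em The ends of the curve.} Note that $(e^c)^{p-1}<x_2^{p-1}<m<p$. As
$\beta_2\to\infty$, the lower bound gives $\beta_1\to-\infty$. Also $u_1\to0$
and $u_2\to1$, so $x_1\to0$ and $x_2\to1$. As $\beta_2\downarrow\beta_2^c$, the
upper bound shows that $\beta_1$ has a finite limit, so $\ell$ converges
uniformly. The monotone limits of $x_1$ and $x_2$ both maximize the limiting
function, which is strictly concave. They therefore coincide, and since
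$x_1<e^c<x_2$ they equal $e^c$. Then $\ell'(e^c)=0$ in the limit, so
$\beta_1\to\beta_1^c$. This proves~\eqref{ends}, and $q$ is the inverse of the
map $\beta_2\mapsto\beta_1$.
\end{proof}

\end{document}
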